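\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oh}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eu}{\chi_{\mathrm{top}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Castelnuovo bound for elliptic 3-folds]{Castelnuovo bound and Gopakumar--Vafa invariants of elliptic Calabi--Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
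\subjclass[2020]{14N35 (Primary); 14H50, 14J32 (Secondary)}
\keywords{Castelnuovo bound, elliptic fibrations, Gopakumar--Vafa invariants, Hilbert schemes.}

\begin{abstract}
We determine the maximal genus of a one-dimensional subscheme with any given base class and fibre degree, in any Weierstrass 3-fold whose fundamental line bundle is nef. For the elliptic Calabi--Yau 3-fold over $\PP^2$, this proves the Castelnuovo vanishing of Gopakumar--Vafa invariants that Huang--Katz--Klemm use as a boundary condition. We also compute the invariant of maximal genus in closed form, and find that it is non-zero, for every base degree $d\geq 1$ and every fibre degree $e\neq d+2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Physical computations of higher genus Gromov--Witten (GW) invariants of a compact Calabi--Yau 3-fold have two steps. A structural conjecture places a generating series in a finite-dimensional space, and boundary conditions then single it out. An essential supply of boundary conditions is the \emph{Castelnuovo bound}: the Gopakumar--Vafa (GV) invariant of a class should vanish once the genus exceeds that of all curves in the class \cite{KKV,HKQ}. To use this principle, one has to know the maximal genus explicitly.

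For the quintic 3-fold, the bound was proved by Liu--Ruan \cite{LR}. There has since been much progress on the Castelnuovo bound conjecture in Picard rank one, by Liu \cite{Liu}, Di Gennaro--Rapagnetta--Sabatino \cite{DRS1,DRS2} and Li--Liu--Perry--Zhao \cite{LLPZ}. These works bound the genus in terms of the degree with respect to one polarization.

Elliptic fibrations require a bound that separates the degree over the base from the degree along the fibres. The basic example is the smooth Weierstrass Calabi--Yau 3-fold $X_{18}\to\PP^2$. A curve class on it has a base degree $d$ and a fibre degree $e$. A line in the zero section has class $(d,e)=(1,0)$, and a fibre has class $(0,1)$. Huang--Katz--Klemm \cite{HKK} conjectured that the base degree $d$ part of the all-genus partition function is
\[
Z_d(\tau,z)=\frac{\varphi_d(\tau,z)}{\eta(\tau)^{36d}\prod_{k=1}^d\varphi_{-2,1}(\tau,kz)}
\]
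for a weak Jacobi form $\varphi_d$. The number of unknown coefficients of $\varphi_d$ grows like $d^6$, and they argue that Castelnuovo bounds reduce this to $d^4$. Adding the conifold gap and regularity conditions, and assuming all these to be independent, they conclude that the model can be solved up to genus $189$, or in all genera up to $d=20$.

The purpose of this article is to prove the Castelnuovo bound for $X_{18}$ in its optimal form, and to find the maximal genus over an arbitrary base. Our results do not depend on the Jacobi form conjecture.

\subsection{The main theorems}

Let $N_{g,d,e}$ be the GW-invariants of $X_{18}$. The GV-invariants $n_g^{d,e}$ are defined by
\begin{equation}\label{GV}
\sum_{g,\,(d,e)\neq0} N_{g,d,e}\,\lambda^{2g-2}v^{(d,e)}
=\sum_{g,\,(d,e)\neq0}\ \sum_{r\geq1}\frac{n_g^{d,e}}{r}\Big(2\sin\frac{r\lambda}{2}\Big)^{2g-2}v^{r(d,e)} .
\end{equation}
For $d\geq1$ and $e\geq0$, we put
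\begin{equation}\label{G}
G(d,e):=\begin{cases}
\binom{d-1}{2}+e, & e\leq d,\\[3pt]
\binom{d-1}{2}+e+\big\lfloor\frac{(e-d-1)^2}{4}\big\rfloor, & d\leq e\leq 3d,\\[3pt]
de-\frac{3d^2-d-2}{2}, & e\geq 3d.
\end{cases}
\end{equation}

\begin{theorem}\label{main1}
On $X_{18}$, we have $n_g^{d,e}=0$ for all $d\geq1$, $e\geq0$ and $g>G(d,e)$.
\end{theorem}

Our second result gives the invariants on the boundary. We write
\begin{equation}\label{hk}
h_k:=ke+3-\frac{k(3k+1)}{2},\qquad b_k:=\binom{d-k+1}{2},\qquad
\sum_{e\geq0}\varepsilon_eq^e:=\prod_{j\geq1}(1-q^j)^{-3}.
\end{equation}

\begin{theorem}\label{main2}
Let $d\geq1$, $e\geq 0$ and $g=G(d,e)$.
\begin{enumerate}[(i)]
\item If $e\leq d+1$, then
\[n_g^{d,e}=(-1)^{\binom{d+2}{2}+e-1}\Big(\tbinom{d+2}{2}-e\Big)\varepsilon_e.\]
\item If $e=d+2k+1$ with $1\leq k\leq d-2$, then
\[n_g^{d,e}=(-1)^{h_k+b_k}\cdot 3h_kb_k.\]
\item If $e=d+2k$ with $2\leq k\leq d-1$, then
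\[n_g^{d,e}=(-1)^{h_k+b_k+1}\cdot 3\big(h_kb_k+h_{k-1}b_{k-1}+d-k+1\big).\]
\item If $e\geq 3d-1$, then
\[n_g^{d,e}=(-1)^{h_d+1}\cdot 3h_d.\]
\end{enumerate}
All of these numbers are non-zero.
\end{theorem}

\begin{remark}
The four cases cover all classes with $d\geq 1$ except those with $e=d+2$ and $d\geq2$. In these classes Theorem \ref{main1} holds and curves of genus $G(d,e)$ exist, but we do not compute the invariant.
\end{remark}

\begin{remark}
The families of curves behind (i) and (iv), with the resulting predictions for the genus and the invariants, go back to \cite{HKK}, where they are studied by the method of \cite{KKV}. We prove that no subscheme has larger genus, including the reducible and non-reduced ones. We also treat the intermediate range, and obtain the statements for the invariants defined by \eqref{GV}.
\end{remark}

Theorem \ref{main1} comes from a formula valid over any base. Let $\pi\colon X\to B$ be a Weierstrass fibration over a smooth projective surface, with zero section $\Sigma$ and fundamental line bundle $L$. The \emph{class} of a one-dimensional subscheme $C\subset X$ is the pair
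\[(\beta,e):=\big(\pi_*[C],\ C\cdot(\Sigma+\pi^*L)\big)\in H_2(B,\ZZ)\times\ZZ .\]

\begin{theorem}\label{main3}
Assume that $L$ is nef. Let $\beta\neq 0$ be an effective class and $e\geq0$. Then the maximal genus of a one-dimensional closed subscheme of $X$ of class $(\beta,e)$ is
\[
G(\beta,e):=1+\max\ \sum_{i=1}^m\Big(e+\frac{\Gamma_i\cdot(\Gamma_i+K_B)}{2}-(i-1)L\cdot\Gamma_i\Big).
\]
The maximum is over all $m$ and all effective divisors $\Gamma_1\geq\dots\geq\Gamma_m>0$ on $B$ whose sum has class $\beta$. It is attained by a curve supported on $\Sigma$ and finitely many fibres.
\end{theorem}

Here $X$ need not be smooth or Calabi--Yau. The theorem yields a Castelnuovo bound for every smooth Weierstrass Calabi--Yau 3-fold with $-K_B$ nef (Proposition \ref{vanish}). We make it explicit for the STU model in Corollary \ref{STU}.

\subsection{Method}

We push the problem down to $B$. A curve $C$ has a filtration by the order of vanishing along $\Sigma$. Once its components in $\Sigma$ have been removed, the functions on the remaining curve are filtered by their order of pole along $\Sigma$. Up to twist, the graded pieces of both filtrations are structure sheaves of subschemes of $B$. The first filtration is Castelnuovo's residual sequence. The second is a relative version of Green's partial elimination ideals \cite{Green}, indexed by the Weierstrass semigroup $\langle2,3\rangle$.

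This gives an exact formula for $\chi(\oh_C)$. The subschemes in it are not nested, but replacing two of them by their union and intersection preserves the sum of the Euler characteristics. Sorting them in this way produces the divisors $\Gamma_i$ of Theorem \ref{main3}.

Over $\PP^2$, the cases of equality lead to a list of the extremal curves, and we check that their Hilbert schemes are smooth. The passage from these facts to GV-invariants through stable pairs is the argument of Liu--Ruan \cite[Sections 5 and 6]{LR}.

\subsection{Plan of the paper}

Section \ref{sec2} collects basic facts on Weierstrass fibrations. The two filtrations are studied in Section \ref{sec3}. In Section \ref{sec4}, we prove Theorem \ref{main3} and classify the extremal curves on $X_{18}$. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{sec5} and \ref{sec6}.

\subsection*{Notation and conventions}

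The ground field is $\mathbb{C}$. A \emph{curve} is a projective scheme of pure dimension one without embedded points, and we allow it to be empty. The genus of a one-dimensional scheme $C$ is $1-\chi(\oh_C)$. Unions and intersections are scheme-theoretic. We write $(f_1,\dots,f_r)$ for the ideal sheaf generated by sections $f_i$ of line bundles.

The \emph{divisorial part} of a closed subscheme $Z\subsetneq B$ is the largest effective divisor $D\subset Z$. The kernel of $\oh_Z\to\oh_D$ has finite length. Hence $\chi(\oh_Z)\geq\chi(\oh_D)$, with equality only if $Z=D$.

\section{Weierstrass fibrations}\label{sec2}

Let $L$ be a nef line bundle on a smooth projective surface $B$. Let $\pi\colon X\to B$ be the family of plane cubics $y^2z=x^3+a_4xz^2+a_6z^3$, where $a_i\in H^0(B,L^i)$. It is flat with integral fibres. The zero section $\Sigma$ lies in the smooth locus of $\pi$ and is a $\pi$-ample Cartier divisor. We denote its equation by $s$ and identify $\Sigma$ with $B$, so that $\oh_\Sigma(\Sigma)=L^{-1}$.

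Let $\cS:=\{0,2,3,4,\dots\}$. For $j\geq0$, the monomials in $x$ and $y$ give a splitting
\begin{equation}\label{Rj}
R_j:=\pi_*\oh_X(j\Sigma)=\bigoplus_{i\in\cS,\ i\leq j}L^{-i},
\end{equation}
which is compatible with base change. Multiplication by $s$ is the inclusion $R_{j-1}\subset R_j$. For $j\in\cS$, restriction to $\Sigma$ is the projection onto the last summand.

An integral curve has fibre degree $e\geq0$. Indeed, $e=0$ if it lies in $\Sigma$, and otherwise it meets both $\Sigma$ and $\pi^*L$ non-negatively. A fibre has $e=1$.

\begin{definition}
The \emph{residual} of a curve $C\subset X$ is the subscheme $C'\subset C$ with ideal $(I_C:s)$.
\end{definition}

There is an exact sequence
\begin{equation}\label{res}
0\to\oh_{C'}(-\Sigma)\xrightarrow{s}\oh_C\to\oh_{C\cap\Sigma}\to0 .
\end{equation}
Thus $C'$ is a curve, and $[C]=[C']+P$, where $P$ is the divisorial part of $C\cap\Sigma$. In particular, $C$ and $C'$ have the same fibre degree, and
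\begin{equation}\label{reschi}
-\chi(\oh_C)=-\chi(\oh_{C'})+C'\cdot\Sigma-\chi(\oh_{C\cap\Sigma}).
\end{equation}

\begin{definition}
A \emph{chain} of length $m\geq0$ is a sequence $\Gamma=(\Gamma_1\geq\dots\geq\Gamma_m>0)$ of effective divisors on $B$. We set
\[\Phi(\Gamma,e):=\sum_{i=1}^m\big(e-\chi(\oh_{\Gamma_i})-(i-1)L\cdot\Gamma_i\big).\]
\end{definition}

By adjunction, $G(\beta,e)-1$ is the maximum of $\Phi(\Gamma,e)$ over chains of total class $\beta$. For $\beta=0$ we use the empty chain, so $G(0,e)=1$.

\section{Filtrations}\label{sec3}

In this section, we fix a curve $C\subset X$ of fibre degree $e$.

\subsection{A formula for the Euler characteristic}

Let $C^{(0)}:=C$, and let $C^{(i+1)}$ be the residual of $C^{(i)}$. This sequence stabilizes at a curve $C^\infty$ with no component in $\Sigma$. We define
\[Q_i:=C^{(i)}\cap\Sigma,\qquad W:=C^\infty\cap\Sigma,\qquad w:=\operatorname{length}W=e-L\cdot\pi_*[C^\infty].\]
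Then $Q_0\supset Q_1\supset\cdots$, and $Q_i=W$ for $i\gg0$. Let $P_i$ be the divisorial part of $Q_i$.

For $j\in\cS$, we define $Z_j\subset B$ by
\[I_{Z_j}\otimes L^{-j}=\operatorname{image}\big(\pi_*I_{C^\infty}(j\Sigma)\subset R_j\to L^{-j}\big).\]
In other words, $I_{Z_j}$ consists of the leading coefficients of the equations of $C^\infty$ with a pole of order at most $j$. Let $D_j$ be the divisorial part of $Z_j$.

\begin{proposition}\label{formula}
\leavevmode
\begin{enumerate}[(i)]
\item We have $W\subset Z_{j+j'}\subset Z_j$ for all $j,j'\in\cS$, and $Z_j=W$ for $j\gg0$.
\item We have $\sum_j D_j=\pi_*[C^\infty]$ and $\sum_j D_j+\sum_i P_i=\pi_*[C]$.
\item We have
\[-\chi(\oh_C)=\sum_{j\in\cS}\big(w-\chi(\oh_{Z_j})+jL\cdot D_j\big)+\sum_{i\geq0}\big(w-\chi(\oh_{Q_i})-iL\cdot P_i\big).\]
\end{enumerate}
\end{proposition}

\begin{proof}
Locally on $B$, there is a section of $R_{j'}$ with leading coefficient $1$. Multiplication by it gives $I_{Z_j}\subset I_{Z_{j+j'}}$. Since $s$ is a non-zero-divisor on $\oh_{C^\infty}$, the sequence
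\[0\to I_{C^\infty}(-\Sigma)\to I_{C^\infty}\to I_{W/\Sigma}\to0\]
is exact. Hence $I_{Z_j}\subset I_W$, with equality for $j\gg0$ by Serre vanishing. This proves (i).

Let $A_j$ be the image of $R_j\to\pi_*\oh_{C^\infty}(j\Sigma)$, and let $A_{-1}=0$. Multiplication by $s$ embeds $A_{j-1}$ in $A_j$. We have $A_1=A_0$ and
\begin{equation}\label{gr}
A_j/A_{j-1}\cong\oh_{Z_j}\otimes L^{-j}\qquad(j\in\cS).
\end{equation}
For $J\gg0$, Serre vanishing gives $A_J=R\pi_*\oh_{C^\infty}(J\Sigma)$. Comparing one-dimensional cycles gives the first equality in (ii), and the second follows from \eqref{res}. Comparing Euler characteristics gives
\[\chi(\oh_{C^\infty})+Jw=\sum_{j\in\cS,\ j\leq J}\big(\chi(\oh_{Z_j})-jL\cdot D_j\big).\]
This sum has exactly $J$ terms, so $-\chi(\oh_{C^\infty})$ equals the first sum in (iii). Finally, $C^{(i+1)}\cdot\Sigma=w-\sum_{i'>i}L\cdot P_{i'}$. Adding the equations \eqref{reschi} for all $C^{(i)}$ yields the second sum.
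\end{proof}

\subsection{Sorting}

We need two elementary lemmas.

\begin{lemma}\label{sort}
Let $V_1,\dots,V_N\subsetneq B$ be closed subschemes containing $W$. Then there are closed subschemes $Y_1\supset\dots\supset Y_N\supset W$ such that
\begin{enumerate}[(i)]
\item $Y_1=\bigcup V_i$ and $\sum\chi(\oh_{Y_i})=\sum\chi(\oh_{V_i})$;
\item the multiplicities of any prime divisor in $Y_1,\dots,Y_N$ are its multiplicities in $V_1,\dots,V_N$, arranged in decreasing order.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace a pair $(V,V')$ by $(V\cup V',V\cap V')$. The exact sequence
\[0\to\oh_{V\cup V'}\to\oh_V\oplus\oh_{V'}\to\oh_{V\cap V'}\to0\]
shows that the sum of the Euler characteristics is unchanged. The two multiplicities of a prime divisor become their maximum and minimum. Apply this operation to the positions $(1,2),(1,3),\dots,(1,N)$ in turn. The first term is then the union, and it contains all the others. We conclude by induction on $N$.
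\end{proof}

\begin{lemma}\label{semigroup}
Let $\Lambda\subset\cS$ have $k\geq1$ elements. Assume that $j,j'\in\cS$ and $j+j'\in\Lambda$ imply $j\in\Lambda$. Then
\[\sum_{j\in\Lambda}j\leq\frac{k(k+1)}2 .\]
Equality holds only if $k\geq2$ and $\Lambda=\{j\in\cS\mid j<k\}\cup\{k+1\}$.
\end{lemma}

\begin{proof}
If $k=1$, then $\Lambda=\{0\}$. Otherwise, let $J\geq 2$ be the largest element of $\Lambda$. Every $j\in\cS$ with $j\leq J-2$ lies in $\Lambda$. So $\Lambda$ is either $\{0,2,\dots,k\}$ or the set in the statement. The sums are $\frac{k(k+1)}2-1$ and $\frac{k(k+1)}2$, respectively.
\end{proof}

We apply Lemma \ref{sort} to the combined list of all $Z_j$ and $Q_i$, almost all of which equal $W$. We obtain $Y_1\supset Y_2\supset\cdots$ with $Y_i=W$ for $i\gg0$.

\begin{definition}
The \emph{chain of $C$} is the sequence $\Gamma(C)=(\Gamma_1,\dots,\Gamma_m)$ of the non-zero divisorial parts of the $Y_i$.
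\end{definition}

By Proposition \ref{formula}(ii), its sum is $\pi_*[C]$.

\section{Bound of the genus}\label{sec4}

\subsection{General bases}

\begin{proposition}\label{bound}
For any curve $C\subset X$ of fibre degree $e$, we have
\[-\chi(\oh_C)\leq\Phi(\Gamma(C),e).\]
Assume that equality holds. Then $Y_i=\Gamma_i$ for $i\leq m$ and $Y_i=W$ for $i>m$. If moreover $L$ is ample, then for any prime divisor $F$, the set $\{j\in\cS\mid F\leq D_j\}$ is empty or gives equality in Lemma \ref{semigroup}.
\end{proposition}

\begin{proof}
Consider the divisor
\[\Delta:=\sum_{j\in\cS}(m-j)D_j+\sum_{i\geq0}iP_i-\sum_{i=1}^m(i-1)\Gamma_i .\]
Since $e=w+\sum_j L\cdot D_j$, Proposition \ref{formula}(iii) and Lemma \ref{sort}(i) give
\begin{equation}\label{defect}
\Phi(\Gamma(C),e)+\chi(\oh_C)=\sum_{i\leq m}\big(\chi(\oh_{Y_i})-\chi(\oh_{\Gamma_i})\big)+\sum_{i>m}\big(\chi(\oh_{Y_i})-w\big)+L\cdot\Delta .
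\end{equation}
The terms of the first sum are non-negative. So are those of the second, because $Y_i$ is finite and contains $W$ for $i>m$. It remains to show that $\Delta$ is effective.

Fix a prime divisor $F$. Let $\alpha_1\geq\dots\geq\alpha_k$ be its non-zero multiplicities in the $D_j$, and let $p_0\geq\dots\geq p_{r-1}$ be its non-zero multiplicities in the $P_i$. Its non-zero multiplicities $\gamma_1\geq\dots\geq\gamma_{k+r}$ in the $\Gamma_i$ are a rearrangement of these. In particular, $k+r\leq m$.

By Proposition \ref{formula}(i), Lemma \ref{semigroup} applies to each non-empty set $\{j\mid \operatorname{mult}_FD_j\geq\nu\}$ with $\nu\geq1$. Summing over $\nu$, we get
\begin{equation}\label{layers}
\sum_j j\operatorname{mult}_FD_j\leq\sum_{l=1}^k l\alpha_l .
\end{equation}
Therefore
\[\operatorname{mult}_F\Delta\geq\sum_{l=1}^k(m-l)\alpha_l+\sum_{i=0}^{r-1}ip_i-\sum_{i=1}^{k+r}(i-1)\gamma_i .\]
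The weights $0,\dots,r-1$ and $m-k,\dots,m-1$ are distinct non-negative integers. Hence the right-hand side is non-negative by the rearrangement inequality.

In the case of equality, every term on the right of \eqref{defect} vanishes. If $L$ is ample, this forces $\Delta=0$, so \eqref{layers} is an equality. The last assertion is the case $\nu=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Removing isolated and embedded points preserves the class and increases the genus. So the upper bound follows from Proposition \ref{bound}, and it also holds for $\beta=0$.

Conversely, let $\Gamma$ be a chain of length $m\geq1$. Let $f_i$ be the equation of $\pi^{-1}(\Gamma_i)$, and let $W$ be a set of $e$ distinct points of $\Gamma_m$. We define $C$ by
\[I_C=(f_1,\ sf_2,\ \dots,\ s^{m-1}f_m)+s^m\,\pi^*I_W .\]
We have $(f_1)\subset\dots\subset(f_m)\subset\pi^*I_W$, and $s$ is a relative local coordinate along $\Sigma$. So the filtration of $\oh_C$ by the multiples of $1,s,\dots,s^m$ has graded pieces
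\[\oh_{\Gamma_1},\quad \oh_{\Gamma_2}\otimes L,\quad\dots,\quad\oh_{\Gamma_m}\otimes L^{m-1},\quad \oh_{\pi^{-1}(W)}(-m\Sigma).\]
The last one has Euler characteristic $-me$. Thus $C$ is a curve of class $(\sum\Gamma_i,e)$ with $-\chi(\oh_C)=\Phi(\Gamma,e)$.
\end{proof}

\subsection{The projective plane}

In the rest of this section, $X=X_{18}$. Thus $B=\PP^2$, $L=\oh(3)$, and $X$ is smooth with trivial canonical bundle. If a chain has degrees $d_1,\dots,d_m$, then $\Phi(\Gamma,e)$ equals
\[\Phi(d_1,\dots,d_m):=\sum_{i=1}^m\Big(e+\frac{d_i(d_i-3)}2-3(i-1)d_i\Big).\]
We use this notation for any sequence of positive integers, decreasing or not.

\begin{lemma}\label{numerical}
If $d_1+\dots+d_m=d$, then
\[\Phi(d_1,\dots,d_m)\leq\phi(m):=me-\frac{m(3m-1)}2+\binom{d-m}2,\]
with equality exactly when $d_2=\dots=d_m=1$. Moreover,
\begin{equation}\label{increment}
\phi(m+1)-\phi(m)=e-d-2m\qquad(1\leq m\leq d-1).
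\end{equation}
The maximal genus in class $(d,e)$ is $1+\max_{1\leq m\leq d}\phi(m)$, and it is given by \eqref{G}.
\end{lemma}

\begin{proof}
The sequence $(d-m+1,1,\dots,1)$ maximizes $\sum d_i^2$ and is the unique minimizer of $\sum(i-1)d_i$. Its value is $\phi(m)$, and it is the degree sequence of a chain. Equation \eqref{increment} is a direct computation. By Theorem \ref{main3}, the maximal genus is
\[\binom{d-1}2+e+\sum_{m=1}^{d-1}\max\{e-d-2m,0\},\]
which is \eqref{G}.
\end{proof}

\subsection{Extremal curves}

We fix $e$ and write $H:=\pi^*\oh(1)$ and $M_k:=\oh_X(k\Sigma+eH)$. Then $M_k|_\Sigma=\oh(e-3k)$. For a line $\ell=\{t=0\}$, let $T:=\pi^{-1}(\ell)$ and $\sigma:=T\cap\Sigma$. The surface $T$ is integral and Gorenstein.

By \eqref{Rj}, sections of $M_k|_T$ lift to $X$ for $k\geq0$, and we use the same letter for a lift. For $k\geq2$ and any $i$, sections of $M_k(iH)|_\Sigma$ also lift to $X$.

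\begin{definition}
Let $k\geq 0$. A curve is \emph{standard of type $k$} if its ideal is
\[(st,\ su,\ tp),\]
where $t$ defines a line, $0\neq u\in H^0(T,M_k)$, and $p$ is a non-zero form on $\PP^2$.

For $k\geq2$, a curve is \emph{principal of type $k$} if its ideal is $(st,u)$, where $u\in H^0(X,M_k)$ vanishes identically on neither $T$ nor $\Sigma$.
\end{definition}

In both cases, the residual is the divisor $\{t=u=0\}$ on $T$. The intersection with $\Sigma$ is the plane curve $\{tp=0\}$ in the first case and $\{u|_\Sigma=0\}$ in the second.

\begin{lemma}\label{glue}
Let $C$ be a curve whose residual $C'$ is a divisor on $T$ defined by a section $u$ of $M_k$. Assume that $C\cap\Sigma$ is a plane curve of degree $a$.
\begin{enumerate}[(i)]
\item If $a<e-3k$, then $C$ is standard of type $k$.
\item If $a=e-3k$ and $k\geq2$, then $C$ is standard or principal of type $k$, but not both.
\end{enumerate}
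\end{lemma}

\begin{proof}
We have $sI_{C'}\subset I_C\subset I_{C'}$ and $I_C/sI_{C'}\cong\oh_\Sigma(-a)$. So $C$ corresponds to an embedding $\oh_\Sigma(-a)\to I_{C'}\otimes\oh_\Sigma$, up to a scalar. Put $c=e-3k$. The Koszul complex of $(t,u)$ restricts to an exact sequence
\[0\to\oh_\Sigma(-1-c)\to\oh_\Sigma(-1)\oplus\oh_\Sigma(-c)\to I_{C'}\otimes\oh_\Sigma\to0 .\]
Line bundles on $\PP^2$ have no $H^1$, and $a\leq c$. Hence the embedding lifts to a unique pair of forms $(p,\mu)$ of degrees $a-1$ and $a-c$.

The curve is standard exactly when $\mu=0$, which is automatic if $a<c$. Suppose that $a=c$ and $\mu\neq0$. Choose $\tilde p\in H^0(X,M_k(-H))$ restricting to $p$ on $\Sigma$. Then
\[I_C=(st,\ su,\ \mu u+t\tilde p)=(st,\ \mu u+t\tilde p),\]
so $C$ is principal. Conversely, the equation of a principal curve restricts to a non-zero multiple of $u$ on $T$, so it has $\mu\neq0$.
\end{proof}

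\begin{lemma}\label{inT}
Let $C$ be a curve of fibre degree $e$ that gives equality in Proposition \ref{bound}.
\begin{enumerate}[(i)]
\item If $\Gamma(C)$ is empty, then $C=\pi^{-1}(W)$.
\item If $\Gamma(C)$ consists of $k\geq1$ copies of a line $\ell$ and $e\geq3k-1$, then $C$ is a divisor on $T$ defined by a section of $M_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that an inclusion between two curves of the same class is an equality. In (i), we have $C=C^\infty$ and $Z_0\subset Y_1=W$. So $C\subset\pi^{-1}(W)$, and both have class $(0,w)$.

In (ii), we have $Y_1=\ell$. Thus exactly $k$ of the schemes $Z_j$ and $Q_i$ equal $\ell$, and the others are finite. As $Y_i=W$ for $i>k$, Lemma \ref{sort}(i) shows that the finite ones equal $W$. Let $k_0$ be the number of indices $j$ with $Z_j=\ell$. Then $C^\infty$ has class $(k_0,e)$, and it lies on $T$ because $Z_0\subset\ell$.

We claim that $C^\infty$ is defined on $T$ by a section of $M_{k_0}$. If $k_0=0$, then $C^\infty=\pi^{-1}(W)$ as in (i), with $W\subset\ell$. If $k_0>0$, then Proposition \ref{bound} and Lemma \ref{semigroup} show that $k_0\geq2$, that $Z_j=\ell$ for $j<k_0$, and that $Z_{k_0}=W$. By \eqref{gr}, the kernel of $R_{k_0}\otimes\oh_\ell\to A_{k_0}$ is
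\[I_{W/\ell}(-3k_0)\cong\oh_\ell(-w-3k_0)=\oh_\ell(-e).\]
So a non-zero section of $M_{k_0}|_T$ vanishes on $C^\infty$. Its divisor has the same class as $C^\infty$, and the claim follows.

Now we recover $C$ by descending induction on $i<k-k_0$. Suppose that $C^{(i+1)}$ has ideal $(t,u)$, with $u$ a section of $M_{k'}$ and $k'\leq k-1$. We have $Q_i=\ell$ and $e-3k'\geq2$. By Lemma \ref{glue}(i) with $a=1$, the ideal of $C^{(i)}$ is $(t,su)$.
\end{proof}

\begin{theorem}\label{extremal}
In the four cases of Theorem \ref{main2}, the one-dimensional subschemes of class $(d,e)$ and genus $G(d,e)$ are exactly the following curves of this class:
\begin{enumerate}[(i)]
\item the curves with ideal $(p)+s\,\pi^*I_W$, where $p$ is a non-zero form of degree $d$ and $W\subset\{p=0\}$ has length $e$;
\item the standard curves of type $k$;
\item the standard curves of types $k$ and $k-1$, and the principal curves of type $k$;
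\item the divisors on the surfaces $T$ defined by sections of $M_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{increment}, the set of integers $m$ maximizing $\phi$ is
\[\{1\},\qquad\{k+1\},\qquad\{k,k+1\},\qquad\{d\}\]
in the four cases, respectively. Let $C$ have genus $G(d,e)$. By maximality, it is a curve.

\textbf{Case (iv).} The chain of $C$ has length $d$, so it consists of $d$ copies of a line. We apply Lemma \ref{inT}(ii).

\textbf{Cases (i)--(iii).} Here $C\cdot\Sigma=e-3d<0$. So the divisorial part $P$ of $C\cap\Sigma$ has degree $a\geq1$. Let $C'$ be the residual, and let $d_1',\dots,d_r'$ be the degrees of its chain. By \eqref{reschi}, Proposition \ref{bound} and Lemma \ref{numerical},
\begin{equation}\label{step}
\begin{aligned}
-\chi(\oh_C)&\leq\Phi(d'_1,\dots,d'_r)+e-3(d-a)+\frac{a(a-3)}2\\
&=\Phi(a,d'_1,\dots,d'_r)\leq\phi(r+1).
\end{aligned}
\end{equation}
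Equality must hold throughout, and $r+1$ must maximize $\phi$. Hence $C\cap\Sigma=P$, the chain of $C'$ consists of $r$ copies of a line, and $C'$ gives equality in Proposition \ref{bound}.

In case (i), we have $r=0$. So $C'=\pi^{-1}(W)$ with $W\subset P=\{p=0\}$. Locally, $I_C$ contains an element $p+sf$. Since $p\in I_{C'}$, we get $sf\in I_{C'}$, and so $f\in I_{C'}$. Thus $p\in I_C$ and $I_C=(p)+sI_{C'}$.

In cases (ii) and (iii), we have $r\geq1$, $a=d-r$ and
\[e-3r-a=e-d-2r\in\{0,1,2\}.\]
The value $0$ occurs only in case (iii) with $r=k$. We apply Lemma \ref{inT}(ii) to $C'$, and then Lemma \ref{glue} to $C$.

Conversely, $\omega_T=\oh_T(H)$. By adjunction, a divisor on $T$ defined by a section of $M_r$ has $-\chi=re-r(3r-1)/2$. This settles (iv). It also shows that \eqref{step} is an equality for the curves in (ii) and (iii). The same holds in (i), because $\chi(\oh_{\pi^{-1}(W)})=0$.
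\end{proof}

\section{Vanishing of Gopakumar--Vafa invariants}\label{sec5}

In this section, $X\to B$ is a smooth Weierstrass 3-fold with $L=-K_B$ nef, so $K_X$ is trivial. For a class $\gamma=(\beta,e)$, all invariants are summed over the finitely many effective homology classes with this base class and fibre degree. The numbers $n_g^\gamma$ are defined as in \eqref{GV}.

\subsection{Stable pairs}

A stable pair is a pure one-dimensional sheaf $F$ with a section $\oh_X\to F$ whose cokernel has finite length. The pairs of class $\gamma$ with $\chi(F)=i$ form a projective scheme with a symmetric obstruction theory \cite{PT}. Let $P_{i,\gamma}$ be its virtual count, and put $\mathsf{PT}:=1+\sum_{\gamma\neq0,\,i} P_{i,\gamma}\,q^iv^\gamma$.

We use two general theorems. By Pardon \cite{Pardon}, the coefficient of $v^\gamma$ in $\mathsf{PT}$ is the Laurent expansion of a rational function of $q$, and the substitution $q=-\exp(\sqrt{-1}\lambda)$ turns $\mathsf{PT}$ into the exponential of \eqref{GV}. By Doan--Ionel--Walpuski \cite{DIW}, only finitely many $n_g^\gamma$ are non-zero for each $\gamma$. Together they give
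\begin{equation}\label{PTGV}
\log\mathsf{PT}=\sum_{\gamma\neq0}\sum_{g\geq0}\sum_{r\geq1}n_g^\gamma\,\frac{(-1)^{g-1}}r\big((-q)^{r/2}-(-q)^{-r/2}\big)^{2g-2}v^{r\gamma}.
\end{equation}
The term indexed by $(g,r)$ has $q$-order at least $r(1-g)$. For $r=1$, it is $n_g^\gamma q^{1-g}(1+q)^{2g-2}v^\gamma$.

\subsection{Vanishing}

For an effective class $\gamma\neq0$, let
\[\Psi(\gamma):=\max\sum_i\big(G(\gamma_i)-1\big),\]
where the maximum is over all decompositions $\gamma=\sum\gamma_i$ into one or more non-zero effective classes. The next proposition follows the argument of \cite[Sections 5 and 6]{LR}, which we include for completeness.

\begin{proposition}\label{vanish}
We have $n_g^\gamma=0$ for $g>1+\Psi(\gamma)$. If the maximum defining $\Psi(\gamma)$ is attained only by the trivial decomposition, then $n^\gamma_{G(\gamma)}=P_{1-G(\gamma),\gamma}$.
\end{proposition}

\begin{proof}
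The image of the section of a stable pair is $\oh_C$ for a curve $C$ of class $\gamma$, and $\chi(F)\geq\chi(\oh_C)\geq1-G(\gamma)$. So the coefficient of $v^\gamma$ in $\mathsf{PT}$ has order at least $1-G(\gamma)$. Consequently, its coefficient in $\log\mathsf{PT}$ has order at least $-\Psi(\gamma)$.

We argue by induction on the degree of $\gamma$. The terms of \eqref{PTGV} with $r\geq2$ that contribute to $v^\gamma$ have order at least $-r\Psi(\gamma/r)\geq-\Psi(\gamma)$. Hence the finite sum
\[\sum_g n_g^\gamma q^{1-g}(1+q)^{2g-2}\]
has order at least $-\Psi(\gamma)$. Looking at the largest $g$ with $n_g^\gamma\neq0$ gives the first assertion.

Under the additional hypothesis, the non-linear terms of the logarithm and the terms with $r\geq2$ have order greater than $-\Psi(\gamma)=1-G(\gamma)$. Comparing coefficients of $q^{1-G(\gamma)}$ gives the second assertion.
\end{proof}

\begin{lemma}\label{super}
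Assume that every effective divisor on $B$ is nef. Then $\Psi=G-1$. If $B=\PP^2$ and $\gamma=(d,e)$ with $d\geq1$, then only the trivial decomposition attains the maximum.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be chains of lengths $m\geq m'$. Their termwise sum is a chain, and
\[\Phi(\Gamma+\Gamma',e+e')-\Phi(\Gamma,e)-\Phi(\Gamma',e')=(m-m')e'+\sum_{i\leq m'}\Gamma_i\cdot\Gamma'_i\geq0 .\]
On $\PP^2$, this is positive whenever $m\geq1$ and $(m',e')\neq(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Combine Lemma \ref{numerical}, Proposition \ref{vanish} and Lemma \ref{super}.
\end{proof}

The same argument applies to the STU model, whose base is $\PP^1\times\PP^1$.

\begin{corollary}\label{STU}
Let $B=\PP^1\times\PP^1$, and let $\beta\neq0$ have bidegree $(a,b)$. Put $\psi_{a,b}(m):=me+(a-m)b-a-m(m-1)$. Then
\[G(\beta,e)=1+\max\big(\{\psi_{a,b}(m)\mid1\leq m\leq a\}\cup\{\psi_{b,a}(m)\mid1\leq m\leq b\}\big),\]
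and $n_g^{\beta,e}=0$ for $g>G(\beta,e)$.
\end{corollary}

\begin{proof}
Given a chain of length $m$, choose a line $F$ of a ruling such that the class $\Gamma_m-F$ is nef. Then all classes $\Gamma_i-F$ are nef. There is a chain with classes $(\beta-(m-1)F,F,\dots,F)$. Passing to it does not decrease $\sum\Gamma_i^2$ and does not increase $\sum(i-1)L\cdot\Gamma_i$. Its value is $\psi_{a,b}(m)$ or $\psi_{b,a}(m)$, according to the ruling. The vanishing follows from Proposition \ref{vanish} and Lemma \ref{super}.
\end{proof}

\section{Non-vanishing of Gopakumar--Vafa invariants}\label{sec6}

We return to $X=X_{18}$. Let $\cM$ be the Hilbert scheme of subschemes of class $(d,e)$ and genus $G(d,e)$.

\subsection{Moduli spaces}

By the Leray spectral sequence, $H^1(\oh_T)=0$. Let $k\geq1$ and $e\geq3k-1$. Then \eqref{Rj} gives
\[h^0(T,M_k)=(e+1)+\sum_{j=2}^k(e-3j+1)=h_k>0,\qquad H^1(T,M_k)=0 .\]
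Since $\omega_T=\oh_T(H)$, duality gives $H^1(T,M_k^{-1}(H))=0$. Hence any divisor $D\subset T$ defined by a section of $M_k$ satisfies
\begin{equation}\label{coh}
h^0(\oh_D\otimes M_k)=h_k-1,\qquad h^0(\oh_D(H))=2 .
\end{equation}

Let $1\leq k\leq d-1$ and $e\geq d+2k$. A standard curve of type $k$ and class $(d,e)$ determines $t$, $u|_T$ and $p$ up to scalars, and $\deg p=d-k-1$. So these curves are parametrized bijectively by a $\PP^{h_k-1}\times\PP^{b_k-1}$-bundle over the dual plane. This family has dimension $h_k+b_k$ and Euler characteristic $3h_kb_k$.

\begin{lemma}\label{tangent}
Let $C$ be standard of type $k\geq1$ and class $(d,e)$, and assume that $\delta:=e-d-2k\geq0$. Then
\[\dim\Hom(I_C,\oh_C)\leq h_k+b_k+h^0(\oh_{\PP^1}(\delta-2))+h^0(\oh_{\PP^1}(-\delta)).\]
\end{lemma}

\begin{proof}
Write $I_C=(st,su,tp)$ and $b=\deg p=d-k-1$. Let $D$ and $E$ be the curves with ideals $(t,u)$ and $(s,p)$. Since $T$ and $\Sigma$ are integral, we have $(I_C:s)=I_D$ and $(I_C:t)=I_E$. Thus the annihilators of $t$ and $s$ in $\oh_C$ are the middle terms of the exact sequences
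\begin{gather}
0\to\oh_D(-\Sigma)\to I_E/I_C\to\oh_\sigma(-b)\to0,\label{annt}\\
0\to\oh_E(-H)\to I_D/I_C\to\oh_\sigma(3k-e)\to0.\label{anns}
\end{gather}

A homomorphism $\theta\colon I_C\to\oh_C$ is determined by its values on the three generators. We bound these one at a time.

First, $\theta(st)$ is a section of $\oh_C(\Sigma+H)$. The plane curve $C\cap\Sigma$ has no non-zero sections of $\oh(-2)$. So \eqref{res} and \eqref{coh} give $h^0(\oh_C(\Sigma+H))\leq2$.

Next, suppose that $\theta(st)=0$. Then $\theta(tp)$ is killed by $s$, so it is a section of $(I_D/I_C)((b+1)H)$. By \eqref{anns}, such sections form a space of dimension at most
\[h^0(\oh_E(b))+h^0(\oh_\sigma(-\delta))=b_k-1+h^0(\oh_{\PP^1}(-\delta)).\]
Similarly, $\theta(su)$ is killed by $t$, so it is a section of $(I_E/I_C)\otimes M_{k+1}$. By \eqref{annt} and \eqref{coh}, such sections form a space of dimension at most $h_k-1+h^0(\oh_{\PP^1}(\delta-2))$. Adding the three bounds proves the lemma.
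\end{proof}

\begin{proposition}\label{moduli}
In the four cases of Theorem \ref{main2}, the scheme $\cM$ is smooth and irreducible, with the following invariants.
\[
\begin{array}{c|c|c}
&\dim\cM&\eu(\cM)\\ \hline
\mathrm{(i)}&\binom{d+2}2+e-1&\big(\binom{d+2}2-e\big)\varepsilon_e\\[2pt]
\mathrm{(ii)}&h_k+b_k&3h_kb_k\\[2pt]
\mathrm{(iii)}&h_k+b_k+1&3(h_kb_k+h_{k-1}b_{k-1}+d-k+1)\\[2pt]
\mathrm{(iv)}&h_d+1&3h_d
\end{array}
\]
\end{proposition}

\begin{proof}
Theorem \ref{extremal} lists the points of $\cM$. In each case, we show that $\cM$ is irreducible of the stated dimension, and that no tangent space $\Hom(I_C,\oh_C)$ has larger dimension.

\textbf{Case (i).} Since $e\leq d+1$, every $W\subset\PP^2$ of length $e$ has $H^1(I_W(d))=0$. So the pairs $(W,[p])$ form a projective bundle over $\Hilb^e(\PP^2)$, with fibres of dimension $\binom{d+2}2-e-1$. It maps bijectively to $\cM$. The base is smooth and irreducible of dimension $2e$ \cite{Fog}, and its Euler characteristic is $\varepsilon_e$ \cite{Got}.

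Let $P=\{p=0\}\subset\Sigma$. There are exact sequences
\[0\to\pi^*I_W(-\Sigma)\to I_C\to\oh_\Sigma(-d)\to0,\qquad 0\to I_{W/P}\to\oh_C\to\oh_{\pi^{-1}(W)}\to0,\]
and $I_{W/P}$ is the annihilator of $s$ in $\oh_C$. Using $\pi_*\oh_{\pi^{-1}(W)}(\Sigma)=\oh_W$, we get
\[\dim\Hom(I_C,\oh_C)\leq h^0(I_{W/P}(d))+\dim\Hom(I_W,\oh_W)+\dim\Hom(I_W,I_{W/P}(-3)).\]
The first two terms are $\binom{d+2}2-e-1$ and $2e$. For the third, note that $I_{W/P}=I_W/\oh(-d)$ and $\Hom(I_W,I_W(-3))=0$. Hence the third space embeds in
\[\Ext^1(I_W,\oh(-d-3))\cong H^1(I_W(d))^\vee=0 .\]

\textbf{Case (ii).} This follows from Lemma \ref{tangent} with $\delta=1$.

\textbf{Case (iii).} Put $a=d-k=e-3k$ and $N=h_k+b_k$. We have $h_k-h_{k-1}=b_{k-1}-b_k=a+1$, so $N=h_{k-1}+b_{k-1}$ as well. The standard curves of types $k$ and $k-1$ have $\delta=0$ and $\delta=2$. By Lemma \ref{tangent}, their tangent spaces have dimension at most $N+1$.

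Let $S=T\cup\Sigma$. The sequence $0\to\oh_\Sigma(-1)\to\oh_S\to\oh_T\to0$ shows that
\[h^0(\oh_S)=1,\qquad H^1(\oh_S)=0,\qquad h^0(S,M_k)=N,\]
and that all sections of $M_k|_S$ lift to $X$. For a fixed line, the principal curves are parametrized by $\PP^{N-1}$ with two disjoint linear subspaces removed. These consist of the sections vanishing on $T$ or on $\Sigma$, and have dimensions $b_k-1$ and $h_{k-1}-1$. Thus the principal curves form an irreducible family of dimension $N+1$, with Euler characteristic
\[3(N-b_k-h_{k-1})=3(a+1).\]
The three families are disjoint, which gives $\eu(\cM)$.

The normal bundle of a principal curve is $\oh_C(\Sigma+H)\oplus(\oh_C\otimes M_k)$. The first summand has $h^0\leq 2$, as in Lemma \ref{tangent}, and the second has $h^0=N-1$. So these tangent spaces also have dimension at most $N+1$.

It remains to see that every standard curve $(st,su,tp)$ in $\cM$ is a limit of principal ones. For type $k$, lift $p$ to $\tilde p\in H^0(M_k(-H))$ and consider the ideal $(st,\ \mu u+t\tilde p)$. For type $k-1$, lift $p$ to $\tilde p\in H^0(M_k)$ and consider $(st,\ su+\mu\tilde p)$. For small $\mu\neq0$, these define principal curves, and they contain $su$ and $t\tilde p$, respectively. In both cases, the flat limit at $\mu=0$ contains
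\[(st,\ su,\ t\tilde p)=(st,\ su,\ tp).\]
The two ideals have the same Hilbert polynomial, so they are equal.

\textbf{Case (iv).} The curves are parametrized bijectively by a $\PP^{h_d-1}$-bundle over the dual plane. Their normal bundle is $\oh_C(H)\oplus(\oh_C\otimes M_d)$, which has $h^0=h_d+1$ by \eqref{coh}.
\end{proof}

\subsection{Non-vanishing}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $g=G(d,e)$. By Proposition \ref{vanish} and Lemma \ref{super}, we have $n_g^{d,e}=P_{1-g,(d,e)}$. Since $g$ is the maximal genus, every stable pair with these invariants is surjective, and every subscheme in $\cM$ is a curve. So the moduli space of stable pairs is isomorphic to $\cM$.

The virtual count of a symmetric obstruction theory on a smooth projective variety $\cM$ is $(-1)^{\dim\cM}\eu(\cM)$ \cite{Beh}. The four formulas now follow from Proposition \ref{moduli}. Each Euler characteristic in that table is positive.
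\end{proof}

\end{document}
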